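# On Estimating Entropy from One Bit per Sample with Skewed Projections

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many samples are needed to estimate the Shannon entropy of a distribution on $D$ symbols when each sample is compressed to $\ell$ bits by the user who holds it. With shared randomness and no interaction, additive error $\epsilon\ge D^{-1/2}$ is achievable with

$$n=\Theta\left(\frac{D}{2^\ell\epsilon^2}+\frac{D}{\epsilon\,\ell}\right)$$

users, and not with fewer. In particular, $\Theta(D/\epsilon^2)$ one-bit messages are necessary and sufficient. The best earlier non-interactive bound that we know of is $O(D^2/(2^\ell\epsilon\log D))$, which is nearly quadratic in $D$.

The contributions fall into two parts.

1. **A protocol based on skewed stable random projections.** The jumps of a fully skewed stable law are positive, so they can serve as the users' transmission probabilities. The probability that no user reports a given projection is then a Laplace transform, and its exponent is a piece of the entropy.

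2. **Lower bounds.**
   - The protocol is optimal up to a constant factor for every $\ell$. Sequential interaction saves at most a factor $O(\log^2D)$.
   - Without shared randomness, $\Omega(D^2/(2^\ell(\epsilon\log D+\epsilon^2\log^3D)))$ users are needed. This is tight up to a constant factor when $\epsilon\le1/\log^2D$.
   - Under $\rho$-local differential privacy, $\Omega(D^2/(\rho^2\epsilon^2\log^3D))$ users are needed, even with shared randomness and sequential interaction. This is tight up to logarithmic factors.

## 1 Introduction

Let $p$ be an unknown distribution on $[D]$, with entropy $H(p)=\sum_ip_i\log(1/p_i)$. Logarithms are natural unless marked otherwise. From uncompressed samples, $H(p)$ can be estimated within $\pm\epsilon$ using

$$\Theta\left(\frac{D}{\epsilon\log D}+\frac{\log^2D}{\epsilon^2}\right)\tag{1}$$

samples [15, 20, 22]. This paper asks what replaces (1) when the samples sit on separate devices that can each send only a few bits.

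We use the standard model of inference under communication constraints [2, 13]. There are $n$ users, holding i.i.d. samples $X_1,\dots,X_n\sim p$. User $j$ sends one of $L=2^\ell$ messages, drawn from a channel $W_j(\cdot|X_j)$. There are three kinds of protocols.

- In a *private-coin* protocol, the channels are fixed.
- In a *public-coin* protocol, they may depend on a shared random string.
- In a *sequential* protocol, $W_j$ may also depend on the messages of users $1,\dots,j-1$.

A referee sees the messages and the shared string, and outputs $\hat H$. The protocol is *correct* if $\mathbf{Pr}(|\hat H-H(p)|\le\epsilon)\ge2/3$ for every $p$. We write $n_{priv}\ge n_{pub}\ge n_{seq}$ for the least number of users of a correct protocol of each kind.

Learning $p$ and testing uniformity are well understood in this model [2, 4, 13], and also under local privacy [3, 12]. Entropy has not been. To our knowledge, the known bounds for one-bit public-coin messages and constant $\epsilon$ were $\Omega(D)$ and $O(D^2/\log D)$. Locally private estimation of power sums and entropies is studied in [6, 7]. The constant-space algorithms of [1, 5] use a number of samples linear in $D$, but they compare new samples with a stored one, which requires interaction. Work on distributed streams [9, 14, 21] concerns a different setting, in which each site holds many items.

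Our tool is the method of skewed stable random projections, introduced by Li [16] for the frequency moments of non-negative streams. Its central observation is that non-negative data allow the use of fully skewed stable laws, which have one very light tail.

Unless stated otherwise, $D$ is sufficiently large, $D^{-1/2}\le\epsilon\le1/1500$, and $1\le\ell\le\log_2D$. All implied constants are absolute, and $o(1)$ is uniform as $D\to\infty$.

### 1.1 Skewed Stable Distributions

With suitable scale and location, a fully skewed 1-stable variable $Z$ satisfies $\mathrm Ee^{-xZ}=e^{x\log x}$ for $x\ge0$. For independent copies $Z_i$, this gives

$$\mathrm E\exp\Big(-\sum_ip_iZ_i\Big)=e^{-H(p)}.\tag{2}$$

Clifford and Cosma [10] used (2) to sketch the entropy of a stream; see also [17]. A symmetric stable law with index below 2 has no such Laplace transform.

The variable $Z$ is a centered sum of positive jumps, which form a Poisson process on $(0,\infty)$ with intensity $s^{-2}ds$. The jumps that fall in an interval $I$ contribute

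$$\Psi(I)=\sum_{i=1}^D\int_I(1-e^{-sp_i})\,\frac{ds}{s^2}$$

to the Laplace exponent. These contributions add, so different intervals can be estimated with different amounts of effort. Representations of this kind have been used for streaming sketches by Cohen [11] and by Pettie and Wang [19].

### 1.2 Simulating the Samples

The general-purpose method is due to Acharya, Canonne and Tyagi [2]. They show that an expected $O(D/L)$ users with private coins can deliver one exact sample of $p$ to the referee. Combined with (1), this gives

$$n_{priv}=O\left(\frac{D^2}{L\,\epsilon\log D}\right).\tag{3}$$

In the other direction, an entropy estimator can test uniformity at distance $O(\sqrt\epsilon)$, by Pinsker's inequality. The testing bounds of [2] therefore give $n_{pub}=\Omega(D/(\sqrt L\,\epsilon))$ and $n_{priv}=\Omega(D^{3/2}/(L\epsilon))$.

### 1.3 Skewed Projections Without the Data Vector

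In our setting nobody holds $p$, so nobody can compute $\sum_ip_iZ_i$. However, if the coefficients are non-negative, a user holding symbol $i$ can raise a flag with probability proportional to $Z_i$. With a Poisson number of users, the probability that no flag is raised is exactly $\exp(-\sum_ip_iZ_i)$, the quantity inside (2).

Reading jumps of size $t$ takes about $t$ users, and one $\ell$-bit message serves $L-1$ projections at once. Jumps much smaller than $D$ are cheap to read, and jumps much larger than $D$ contribute little. The main cost therefore comes from $t\approx D$, and it is $D/(L\epsilon^2)$. The largest jumps are handled by extrapolation, at cost $D/(\epsilon\ell)$.

### 1.4 Summary of Results

#### 1.4.1 Public coins

**Theorem 1** $\quad\displaystyle n_{pub}=\Theta\left(\frac{D}{L\epsilon^2}+\frac{D}{\epsilon\ell}\right).$

This follows from Lemmas 5, 6 and 8(a). At $\ell=\log_2D$ it agrees with (1). For $\epsilon<D^{-1/2}$ the same formula holds up to a factor polylogarithmic in $D/\epsilon$; see Appendix D.

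#### 1.4.2 Sequential protocols

**Theorem 2** $\quad\displaystyle n_{seq}=\Omega\left(\frac{D}{L\epsilon^2\log^2D}+\frac{D}{\epsilon\log D}\right).$

This follows from Lemmas 8(b) and 9.

#### 1.4.3 Private coins

**Theorem 3** $\quad\displaystyle n_{priv}=\Omega\left(\frac{D^2}{L(\epsilon\log D+\epsilon^2\log^3D)}\right).$

This is Lemma 8(c). It matches (3) when $\epsilon\le1/\log^2D$, and it is always within $O(\log^2D)$ of (3). For constant $\epsilon$, shared randomness thus saves a factor $D/L$ up to logarithms. For uniformity testing the saving is only $\sqrt{D/L}$ [2].

#### 1.4.4 Local privacy

A channel is *$\rho$-locally private* if $W(y|x)\le e^\rho W(y|x')$ for all $x,x',y$. Its message alphabet may be any finite set.

**Theorem 4** *For $0<\rho\le1$, every correct sequential protocol with $\rho$-locally private channels has*

$$n=\Omega\left(\frac{D^2}{\rho^2\epsilon^2\log^3D}\right).$$

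This is Lemma 8(d). Learning $p$ within $O(\epsilon/\log D)$ in $\ell_1$ distance gives an upper bound of $O(D^2\log^2D/(\rho^2\epsilon^2))$ [12]. Learning and uniformity testing cost the same order under a one-bit constraint as under privacy with $\rho=1$. For entropy, the two costs differ by a factor of nearly $D$.

## 2 The Zero-Count Estimator

The first lemma expresses the entropy through the jumps. Here $\gamma_e$ is Euler's constant.

**Lemma 1** *For every $a>0$ and $t>0$,*

$$0\le\Psi[a,\infty)-H(p)-\log\frac1a-1+\gamma_e\le\frac a2,\qquad \Psi[t,2t)\le\min\Big\{\log2,\frac D{2t}\Big\}.$$

***Proof:*** See Appendix A. □

Let $(Z_{iy})$ be a public non-negative $D\times(L-1)$ matrix, and let $B=\max_i\sum_yZ_{iy}$. A *batch* consists of $\mathrm{Poisson}(B)$ fresh users, where the number is drawn from the shared string. A user holding $i$ sends $y\in[L-1]$ with probability $Z_{iy}/B$, and sends $0$ otherwise. Let $N_y$ be the number of users who send $y$.

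**Lemma 2** *Given the matrix, the $N_y$ are independent Poisson variables with means $\sum_ip_iZ_{iy}$.*

***Proof:*** Each user independently sends $y$ with probability $\sum_ip_iZ_{iy}/B$. The claim is the splitting property of the Poisson distribution. □

To estimate $\Psi[t,2t)$, put $\kappa=\max\{1,t/D\}$. Let each $Z_{iy}$ be the sum of the points of an independent Poisson process on $[t,2t)$ with intensity $\kappa s^{-2}ds$. Run $\lceil R/(L-1)\rceil$ independent batches, and let $\hat P$ be the fraction of all their columns with $N_y=0$. The *zero-count estimator* is

$$\hat\Psi_t=-\frac1\kappa\log\max\Big\{\hat P,\frac12\Big\}.\tag{4}$$

**Lemma 3** *The estimator satisfies*

$$\mathrm E\big|\hat\Psi_t-\Psi[t,2t)\big|\le\frac1{\kappa\sqrt R}.$$

*The expected number of users in one batch is at most $2t\log D+2\kappa L$. It is at most $24t$ if $t\ge D^{5/6}$ and $L\le D^{2/3}$.*

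***Proof:*** See Appendix B. □

## 3 The Extrapolation Estimator for the Largest Jumps

Discarding all jumps above $K$ can change the answer by order $D/K$. This would force $K\approx D/\epsilon$. We gain a factor $\ell$ by using the smoothed Good–Toulmin estimator of Orlitsky, Suresh and Wu [18].

Let $S=\frac14\log L$. For $s\ge1$, let $\Lambda_s\sim\mathrm{Poisson}(S/s)$. For an integer $N\ge0$, define (with $0^0=1$)

$$h_s(N)=(1-s)^N\,\mathbf{Pr}(\Lambda_s\ge N),\qquad h(N)=\int_1^\infty\big(1-h_s(N)\big)\frac{ds}{s^2}.$$

Choose distinct symbols $i_1,\dots,i_{L-1}$ uniformly at random. Run one batch with $Z_{iy}=K$ if $i=i_y$, and $Z_{iy}=0$ otherwise. Set

$$\hat\Psi_\infty=\frac{D}{K(L-1)}\sum_{y=1}^{L-1}h(N_y).\tag{5}$$

**Lemma 4** *The batch uses $K$ users in expectation, and*

$$\mathrm E\big|\hat\Psi_\infty-\Psi[K,\infty)\big|\le\frac{12D}{K\ell}.$$

***Proof:*** See Appendix C. □

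## 4 The Entropy Estimator

Consider the grid $t_m=2^mD$, $m\in\mathbb Z$, and let $\kappa_m=\max\{1,2^m\}$. Let $a$ be the largest grid point that is at most $\epsilon/50$. Let $K$ be the smallest grid point that is at least $1000D/(\epsilon\ell)$. For each $m$ with $a\le t_m<K$, compute (4) with

$$R=R_m=\left\lceil\frac{10^4(1+|m|)^4}{\kappa_m^2\epsilon^2}\right\rceil .$$

The referee outputs

$$\hat H=\sum_{m:\,a\le t_m<K}\hat\Psi_{t_m}+\hat\Psi_\infty-\log\frac1a-1+\gamma_e.\tag{6}$$

All channels, and the assignment of users to batches, are determined by the shared string.

**Lemma 5** *The estimator (6) has $\mathrm E|\hat H-H(p)|\le\epsilon/20$. If $L\le D^{2/3}$, it uses $O(D/(L\epsilon^2)+D/(\epsilon\ell))$ users in expectation. Consequently, $n_{pub}=O(D/(L\epsilon^2)+D/(\epsilon\ell))$ for every $\ell$.*

***Proof:*** See Appendix D. □

## 5 Lower Bounds for Non-Interactive and Locally Private Protocols

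The first term of Theorem 1 comes from a two-point argument with the chi-square contraction of [2]. The two points differ by a small step in a random direction, which non-interactive channels cannot anticipate.

**Lemma 6** *For every $0<\epsilon\le1/48$, we have $n_{pub}=\Omega(D/(L\epsilon^2))$.*

***Proof:*** See Appendix E. □

Several further bounds follow from a single criterion. It uses the moment-matching priors of Wu and Yang [22], exchanged one symbol at a time. Moment matching was applied in the local model, to counting distinct elements, in [8].

Fix an integer $1\le r\le2\log_2D$, a set $A\subset[D]$ with $|A|\ge D/6$, and a distribution $b$ supported outside $A$. Write $W(y|b)=\sum_xb_xW(y|x)$, and define (with $0/0=0$)

$$\lambda=\frac{18000\,r^2\epsilon}{D},\qquad v(W,i)=\lambda^2\sum_y\frac{\big(W(y|i)-W(y|b)\big)^2}{\lambda W(y|i)+\frac12W(y|b)}.\tag{7}$$

For a sequential protocol, let $V_i=\sum_{j=1}^n\max v(W_j,i)$, where each maximum is over the earlier messages. Then $V_i$ depends only on the shared string.

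**Lemma 7** *Suppose that $V_i\le r/100$ for all $i\in A$ and all shared strings, and that $\mathrm E\sum_{i\in A}V_i\le6^r/100$. Then the protocol is not correct.*

***Proof:*** See Appendix F. □

**Lemma 8** *The following bounds hold.*

*(a) $n_{pub}=\Omega(D/(\epsilon\ell))$.*

*(b) $n_{seq}=\Omega(D/(\epsilon\log D))$.*

*(c) $n_{priv}=\Omega\big(D^2/(L(\epsilon\log D+\epsilon^2\log^3D))\big)$.*

*(d) A correct sequential $\rho$-locally private protocol with $\rho\le1$ has $n=\Omega(D^2/(\rho^2\epsilon^2\log^3D))$.*

***Proof:*** See Appendix G. □

Part (b) is also implied by (1). Parts (a) and (c) differ for the following reason. With private coins, the hard instance can avoid the few symbols on which the channels concentrate. With public coins, it cannot.

## 6 The Lower Bound for Sequential Protocols

Lemma 6 does not extend directly, because a sequential protocol can learn about the random direction and then measure along it. Instead, we simulate the users by noisy Gaussian measurements. The Fisher information of these measurements can be bounded even when they are adaptive.

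**Lemma 9** $\quad n_{seq}=\Omega\big(D/(L\epsilon^2\log^2D)\big)$.

***Proof:*** See Appendix H. □

## 7 Conclusion

The jumps of a skewed stable projection can be read from one-bit messages, by users who never see the distribution or each other. This gives the optimal sample complexity of entropy estimation with shared randomness, for every message length. Our lower bounds show that the linear dependence on $D$ is lost if short messages must be sent without shared randomness, or if the messages must be locally private.

Logarithmic gaps remain for sequential protocols, for local privacy, for private coins when $\epsilon>1/\log^2D$, and for public coins when $\epsilon<D^{-1/2}$. We have not considered protocols in which a user speaks more than once.

## A Proof of Lemma 1

Let $f(z)=\int_z^\infty(1-e^{-s})s^{-2}ds$. Integration by parts gives

$$f(z)=\frac{1-e^{-z}}z+\int_z^\infty\frac{e^{-s}}s\,ds,$$

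so $f(z)+\log z\to1-\gamma_e$ as $z\to0$. The derivative of $f(z)+\log z$ is $(z-1+e^{-z})/z^2\in[0,1/2]$. Hence

$$0\le f(z)+\log z-1+\gamma_e\le z/2.$$

A change of variables shows that $\Psi[a,\infty)=\sum_{i:p_i>0}p_if(ap_i)$. The first claim follows, since $\sum_ip_i^2\le1$. The second follows by integrating $\sum_i(1-e^{-sp_i})\le\min\{s,D\}$ against $s^{-2}ds$ over $[t,2t)$.

## B Proof of Lemma 3

By Lemma 2 and the Laplace functional of a Poisson process,

$$P:=\mathbf{Pr}(N_y=0)=\mathrm E\exp\Big(-\sum_ip_iZ_{iy}\Big)=e^{-\kappa\Psi[t,2t)}.$$

Lemma 1 gives $\kappa\Psi[t,2t)\le\log2$, so $P\ge1/2$.

Given the matrix, the events $\{N_y=0\}$ are independent, and the probability of each depends only on its own column. The columns are independent. So $\hat P$ is an average of at least $R$ i.i.d. Bernoulli variables with mean $P$. Since $\log$ is 2-Lipschitz on $[1/2,1]$,

$$\kappa\,\mathrm E\big|\hat\Psi_t-\Psi[t,2t)\big|\le2\,\mathrm E|\hat P-P|\le1/\sqrt R.$$

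Next we bound the cost. The number of jumps in one row is Poisson with mean

$$\mu=\frac{(L-1)\kappa}{2t}=\frac{L-1}{2\min\{t,D\}}.$$

Let $M$ be the maximum of these numbers over the $D$ rows, so that $B\le2tM$. For every $\theta>0$, Jensen's inequality gives

$$\mathrm EM\le\frac{\log D+\mu(e^\theta-1)}\theta.$$

Taking $\theta=1$ proves the first cost bound. If $t\ge D^{5/6}$ and $L\le D^{2/3}$, then $\mu\le D^{-1/6}$. Taking $\theta=\frac16\log D$ then gives $\mathrm EM\le12$.

## C Proof of Lemma 4

The batch has $B=K$, which gives the cost. For the size of the estimator, note that

$$|h_s(N)|\le s^N\,\mathbf{Pr}(\Lambda_s\ge N)\le\mathrm Es^{\Lambda_s}\le e^S.$$

Hence $|h|\le2e^S$.

We compute the bias as in [18]. Put $\nu=S/s$ and

$$F(z)=\sum_{N\ge0}\frac{(-z)^N}{N!}\,\mathbf{Pr}(\Lambda_s\ge N).$$

Then $F(0)=1$, and

$$F'(z)+F(z)=e^{-\nu}\sum_{N\ge0}\frac{(-\nu z)^N}{(N!)^2}=e^{-\nu}J_0(2\sqrt{\nu z}).$$

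The Bessel function satisfies $|J_0|\le1$ on the real line. Solving the differential equation therefore gives $|F(z)-e^{-z}|\le e^{-\nu}$ for $z\ge0$.

If $N\sim\mathrm{Poisson}(x)$, then $\mathrm Eh_s(N)=e^{-x}F((s-1)x)$, which is within $e^{-S/s}$ of $e^{-sx}$. Thus

$$\left|\mathrm Eh(N)-\int_1^\infty(1-e^{-sx})\frac{ds}{s^2}\right|\le\int_1^\infty e^{-S/s}\frac{ds}{s^2}\le\frac1S.$$

Apply this with $x=Kp_i$, sum over $i$, and divide by $K$. The bias of (5) is at most $D/(KS)$.

Given the chosen symbols, the $N_y$ are independent. Sampling without replacement makes the conditional means of the $h(N_y)$ non-positively correlated. So the standard deviation of (5) is at most

$$\frac DK\cdot\frac{2e^S}{\sqrt{L/2}}=\frac DK\cdot2\sqrt2\,e^{-S}\le\frac{1.05\,D}{KS},$$

where we used $\sqrt L=e^{2S}$ and $e^{-S}\le1/(eS)$. Adding the bias and substituting $S=\frac14\ell\log2$ proves the lemma.

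## D Proof of Lemma 5

By Lemmas 1, 3 and 4,

$$\mathrm E|\hat H-H(p)|\le\frac\epsilon{100}+\frac\epsilon{100}\sum_{m\in\mathbb Z}\frac1{(1+|m|)^2}+\frac{12\epsilon}{1000}\le\frac\epsilon{20}.$$

The interval with index $m$ uses

$$O\left(1+\frac{(1+|m|)^4}{L\kappa_m^2\epsilon^2}\right)\tag{8}$$

batches. Also, $t_m/\kappa_m^2=2^{-|m|}D$.

Suppose $L\le D^{2/3}$. By Lemma 3, the intervals with $t_m\ge D^{5/6}$ cost

$$O\left(K+\frac D{L\epsilon^2}\sum_{m\in\mathbb Z}2^{-|m|}(1+|m|)^4\right)=O\left(\frac D{\epsilon\ell}+\frac D{L\epsilon^2}\right).$$

There are $O(\log D)$ other intervals, and each has $\kappa_m=1$ and $|m|=O(\log D)$. Each of their batches costs $O(D^{5/6}\log D+L)$. Their total cost is

$$O\left(D^{5/6}\log^2D+\frac{D^{5/6}\log^6D}{L\epsilon^2}+\frac{\log^5D}{\epsilon^2}\right)=O\left(\frac D{L\epsilon^2}+\frac D{\epsilon\log D}\right),$$

because $1/\epsilon\le\sqrt D$. The extrapolation batch adds $K$.

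To obtain a fixed number of users, let $n$ be ten times this bound on the expectation. The referee gives up if more users are required. By Markov's inequality, the failure probability is at most $1/10+1/20$.

If $L>D^{2/3}$, run the protocol with $\ell'=\lfloor\frac23\log_2D\rfloor$ bits. Then $D/(2^{\ell'}\epsilon^2)\le2D^{5/6}/\epsilon$ and $\ell'=\Omega(\ell)$, so the bound is unchanged.

Finally, suppose $\epsilon<D^{-1/2}$. The error analysis is the same. For any $L\le D$, a batch costs at most $4t_m\log D+2L$ in expectation. Together with (8), this gives

$$O\left(\Big(\frac D{L\epsilon^2}+\frac D\epsilon\Big)\log^5\frac D\epsilon\right)$$

users. Lemma 6 and (1) match this up to logarithmic factors.

## E Proof of Lemma 6

We may assume that $D$ is even, by leaving one symbol unused. For $\theta\in[-1,1]^{D/2}$, define

$$p_\theta(2i-1)=\frac{1+\theta_i}D,\qquad p_\theta(2i)=\frac{1-\theta_i}D.$$

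Then

$$H(p_\theta)=\log D-\frac2D\sum_i\varphi(\theta_i),\qquad\varphi(x)=\sum_{d\ge1}\frac{x^{2d}}{2d(2d-1)}.\tag{9}$$

For a channel $W$, put

$$c_y=\sum_xW(y|x),\qquad w_{y,i}=W(y|2i-1)-W(y|2i),$$

and ignore messages with $c_y=0$. Under $p_\theta$, the message $y$ has probability $(c_y+\langle w_y,\theta\rangle)/D$. Moreover,

$$\|w_y\|_1\le c_y,\qquad\|w_y\|_2^2\le c_y.\tag{10}$$

Let $z$ be uniform on $\{\pm1\}^{D/2}$. Compare $\theta=z/4$ with $\theta=(1/4+12\epsilon)z$. Since $\varphi'(x)\ge x$ for $x\ge0$, the two entropies differ by at least $3\epsilon$.

In both cases the message $y$ has probability at least $c_y/(2D)$. By (10), the chi-square divergence between the two message laws, averaged over $z$, is at most

$$\sum_y\frac{(12\epsilon)^2\|w_y\|_2^2}{D^2}\cdot\frac{2D}{c_y}\le\frac{288\epsilon^2L}D.$$

Given the shared string, the messages are independent, and the channels do not depend on $z$. So for some $z$, the Kullback–Leibler divergence between the referee's two views is at most $288n\epsilon^2L/D$. Correctness forces total variation distance at least $1/3$. Pinsker's inequality completes the proof.

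## F Proof of Lemma 7

**The priors.** Let $\eta=1/(100r^2)$. We first show that no polynomial $q$ of degree at most $r$ is within $1/20$ of $\log x$ on all of $[\eta,1]$.

Suppose that $q$ is, and let $g(x)=q(x+2\eta)-q(x+\eta)$. Then $|g|\le\log2+0.1<0.8$ on $[0,1-2\eta]$, and

$$g(0)-g(\eta)\ge\log\tfrac43-0.2>0.08.$$

Markov's inequality for polynomials gives $|g'|\le1.6r^2/(1-2\eta)$ on this interval. So $g(0)-g(\eta)<0.02$, a contradiction.

By Hahn–Banach duality, there are then random variables $T,T'\in[\eta,1]$ with equal moments up to order $r$ and $|\mathrm E\log T-\mathrm E\log T'|\ge1/10$. Following [22], define $U\in[0,\lambda]$ by

$$\mathbf{Pr}(U\in E)=\mathrm E\Big[\frac\eta T\,\mathbf 1\{\lambda T\in E\}\Big]\quad\text{for }E\subset(0,\lambda],$$

with the remaining mass at $0$. Define $U'$ from $T'$ in the same way.

For $d\ge1$ we have $\mathrm EU^d=\eta\lambda^d\,\mathrm ET^{d-1}$. So $U$ and $U'$ have equal moments up to order $r$, and both have mean $\eta\lambda=180\epsilon/D$. Also,

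$$\left|\mathrm E\Big[U\log\frac1U\Big]-\mathrm E\Big[U'\log\frac1{U'}\Big]\right|\ge\frac{\eta\lambda}{10}=\frac{18\epsilon}D.\tag{11}$$

**The hard distributions.** Let $u_i$, $i\in A$, be independent, each distributed as $U$ or as $U'$, and let $s=\sum_iu_i$. Let $\delta_i$ be the point mass at $i$. Put

$$p_u=\sum_{i\in A}u_i\delta_i+(1-s)b$$

if $s\le1/2$, and $p_u=b$ otherwise. We have $\mathrm Es\le180\epsilon\le1/8$ and $D\lambda^2=O(\log^4D/D)$. Hoeffding's inequality therefore gives $\mathbf{Pr}(s>1/4)=o(1/D)$.

Under the first hypothesis all $u_i$ are distributed as $U$. Under the second, all are distributed as $U'$. When $s\le1/2$,

$$H(p_u)=\sum_iu_i\log\frac1{u_i}+(1-s)\big(H(b)-\log(1-s)\big).$$

The last term is an $O(\log D)$-Lipschitz function of $s$, and $\mathrm Es$ is the same under both hypotheses. Both $\sum_iu_i\log(1/u_i)$ and $s\log D$ have standard deviation $O(\sqrt D\,\lambda\log D)=o(\epsilon)$. By (11), the means of the first sum differ by at least $18\epsilon|A|/D\ge3\epsilon$.

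So with probability $1-o(1)$, the entropy lies within $\epsilon/4$ of a number determined by the hypothesis, and the two numbers are at least $3\epsilon$ apart. For a correct protocol, the referee's two views must therefore be at total variation distance at least $1/3-o(1)$.

**Exchanging one symbol.** Fix the shared string and a symbol $i\in A$. Fix the other coordinates of $u$, and suppose that their sum is at most $1/4$. Let $P_x$ be the law of the messages $Y_1,\dots,Y_n$ when $u_i=x\in[0,\lambda]$.

Under $P_\lambda$, let $\pi_j$ be the conditional law of $Y_j$ given the earlier messages. Since $\lambda\le1/4$,

$$\pi_j(y)\ge\lambda W_j(y|i)+\tfrac12W_j(y|b).$$

Under $P_x$, the conditional law is $\pi_j(y)+(x-\lambda)(W_j(y|i)-W_j(y|b))$. Define

$$\zeta_j=\frac{\lambda\big(W_j(Y_j|i)-W_j(Y_j|b)\big)}{\pi_j(Y_j)}.$$

Then $P_x\ll P_\lambda$, and

$$\frac{dP_x}{dP_\lambda}=\prod_{j=1}^n\Big(1+\frac{x-\lambda}\lambda\zeta_j\Big)=\sum_{d=0}^n\Big(\frac{x-\lambda}\lambda\Big)^de_d(\zeta_1,\dots,\zeta_n),$$

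where $e_d$ is the $d$th elementary symmetric polynomial.

Under $P_\lambda$, the $\zeta_j$ are martingale differences with conditional variance at most $v_j:=\max v(W_j,i)$. Write $e_d^{(j)}=e_d(\zeta_1,\dots,\zeta_j)$. The recursion $e_d^{(j)}=e_d^{(j-1)}+\zeta_je_{d-1}^{(j-1)}$ gives

$$\mathrm E\big(e_d^{(j)}\big)^2\le\mathrm E\big(e_d^{(j-1)}\big)^2+v_j\,\mathrm E\big(e_{d-1}^{(j-1)}\big)^2.$$

By induction, $\mathrm E(e_d^{(n)})^2\le e_d(v_1,\dots,v_n)\le V_i^d/d!$.

Now average $P_x$ over $x\sim U$ and over $x\sim U'$. The terms with $d\le r$ cancel in the difference. The remaining coefficients differ by at most 1, because $(x-\lambda)/\lambda\in[-1,0]$. Using $d!\ge(d/e)^d$ and $V_i\le r/100$, the two mixtures are at total variation distance at most

$$\frac12\sum_{d>r}\Big(\frac{eV_i}d\Big)^{d/2}\le\frac{eV_i}4\sum_{d>r}6^{-(d-2)}\le5\cdot6^{-r}V_i.$$

**Exchanging all symbols.** Pass from the first hypothesis to the second one symbol at a time. At each step, the other coordinates have sum above $1/4$ with probability $o(1/D)$. Averaging over the shared string, the referee's two views are at distance at most

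$$5\cdot6^{-r}\,\mathrm E\sum_{i\in A}V_i+o(1)\le0.05+o(1).$$

So the protocol is not correct.

## G Proof of Lemma 8

The numerator in (7) is at most $W(y|i)^2+W(y|b)^2$. Hence

$$v(W,i)\le\sum_y\frac{\lambda^2W(y|i)^2}{\lambda W(y|i)+\frac12W(y|b)}+2\lambda^2\le2\lambda.\tag{12}$$

In parts (b), (c) and (d) we take $r=\lceil\log_2D\rceil$. The first condition of Lemma 7 then implies the second, since $Dr\le6^r$.

**Part (b).** Choose any admissible $A$ and $b$. By (12), $V_i\le2n\lambda$. So a correct protocol has $n>r/(200\lambda)=\Omega(D/(\epsilon\log D))$.

**Part (d).** Local privacy gives

$$|W(y|i)-W(y|b)|\le(e^\rho-1)W(y|b)\le2\rho\,W(y|b).$$

Hence $v(W,i)\le8\lambda^2\rho^2$. A correct protocol has $n>r/(800\lambda^2\rho^2)$, which is the stated bound.

**Choosing $A$ and $b$ for parts (a) and (c).** Put each symbol in $A$ independently with probability $1/2$. Let $b$ be uniform on the complement. If the complement is empty, interpret $W(y|b)$ as $0$.

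Fix a channel and a message $y$. Let $c_y=\sum_xW(y|x)$ and $c'_y=\sum_{x\notin A}W(y|x)$, so that $W(y|b)\ge c_y'/D$. We sum the $y$th term of (12) over $i\in A$, and use $\sum_xW(y|x)^2\le c_y$. There are two cases.

- If $c'_y\ge c_y/4$, the sum is at most $8\lambda^2D$.
- Otherwise, the sum is at most $\lambda c_y$. By Chebyshev's inequality, this case has probability at most $4/c_y$.

Summing over $y$ and using $L\ge2$, we obtain

$$\mathrm E_A\sum_{i\in A}v(W,i)\le L(8\lambda^2D+4\lambda)+2\lambda^2D\le9L(\lambda^2D+\lambda).$$

For a non-interactive protocol, sum this over the users and average over the shared string. By Markov's inequality, some fixed $A$ with $D/3\le|A|\le2D/3$ satisfies

$$\mathrm E\sum_{i\in A}V_i\le18nL(\lambda^2D+\lambda).\tag{13}$$

**Part (a).** Take $r=\ell+11$, and suppose $n\le r/(200\lambda)$. By (12), $V_i\le r/100$ for every $i$. Since $\lambda D\le12r^2$, the right side of (13) is at most $2Lr^3$. This is at most $6^r/100$, because $L\le2^r$ and $200r^3\le3^r$ for $r\ge12$. Lemma 7 applies, so a correct protocol has

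$$n>\frac r{200\lambda}=\Omega\Big(\frac D{\epsilon\ell}\Big).$$

**Part (c).** With private coins, the $V_i$ are deterministic. By (13), at least half of the symbols in $A$ have

$$V_i\le108nL(\lambda^2+\lambda/D).$$

Replace $A$ by the set of these symbols, and keep $b$. The new set has at least $D/6$ elements. By Lemma 7, a correct protocol has $108nL(\lambda^2+\lambda/D)>r/100$. Substituting (7) gives the claim.

## H Proof of Lemma 9

Let $\sigma^2=1/(32\log D)$ and $\delta=8\epsilon/\sigma^2$. If $\delta>1$, the claim follows from Lemma 8(b), so assume $\delta\le1$. We may also assume that $D$ is even and that $n\le D^2$. By Lemma 8(b), $n\to\infty$.

**The two hypotheses.** Draw $\xi\sim N(0,\tau I)$ in $\mathbb R^{D/2}$, with $\tau=1$ or $\tau=1+\delta$. Use the distribution $p_{\sigma\xi}$ of Appendix E. With probability $1-O(1/D)$ we have $\|\sigma\xi\|_\infty\le1/2$. Call such a vector $\xi$ *good*.

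For $|x|\le1$ we have $x^2/2\le\varphi(x)\le x^2$. Apply Chebyshev's inequality to the variables $\varphi(\sigma\xi_i)\mathbf 1\{|\sigma\xi_i|\le1/2\}$ at $\tau=1$. It shows that with probability $1-o(1)$,

$$\log D-H(p_{\sigma\xi})=\bar\varphi\pm o(\epsilon),$$

for a number $\bar\varphi\ge(1-o(1))\sigma^2/2$. Here we used $\sigma^2/\sqrt D=o(\epsilon)$.

By (9), $\varphi(\sqrt{1+\delta}\,x)\ge(1+\delta)\varphi(x)$. So at $\tau=1+\delta$, the same quantity is at least $\bar\varphi+3\epsilon$ with probability $1-o(1)$. A correct protocol therefore distinguishes the two hypotheses, with error at most $1/3+o(1)$ under each.

**Simulation by Gaussian measurements.** For the channel of the current user, put $\pi(y)=c_y/D$ and $f_y=\sigma w_y/c_y$, in the notation of Appendix E. The message law is $\pi(y)(1+\langle f_y,\xi\rangle)$. By (10), $|\langle f_y,\xi\rangle|\le1/2$ for good $\xi$, and

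$$\sum_y\pi(y)\|f_y\|_2^2\le\frac{\sigma^2L}D.\tag{14}$$

An *ideal trial* draws $y\sim\pi$ and accepts it with probability $(1+\langle f_y,\xi\rangle)/2$. It succeeds with probability exactly $1/2$, and an accepted $y$ has the correct message law. After each success we move to the next user. With probability $1-o(1)$, a total of $4n$ trials serves all $n$ users.

A *Gaussian trial* draws $y\sim\pi$ and observes

$$G=\langle f_y/\sigma,\xi\rangle+g,\qquad g\sim N(0,1).$$

It accepts with probability $(1+[\sigma G])/2$, where $[\cdot]$ denotes clipping to $[-1,1]$. For good $\xi$, the two acceptance probabilities differ by at most

$$\mathrm E\big(\sigma|g|-\tfrac12\big)_+\le e^{-1/(8\sigma^2)}=D^{-4}.$$

So $4n$ Gaussian trials reproduce the protocol within total variation distance $o(1)$. Any unused trials measure the zero vector.

Let $\alpha_1,\dots,\alpha_{4n}$ be the measured vectors $f_y/\sigma$, and let $G_1,\dots,G_{4n}$ be the observations. Put

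$$M=\sum_k\alpha_k\alpha_k^\top,\qquad\beta=\sum_kG_k\alpha_k.$$

In every trial, $y$ is drawn from the current $\pi$. So (14) gives $\mathrm E_\tau\operatorname{tr}M\le4nL/D$ for every $\tau$.

**The Fisher information.** Consider the full record of the simulation. Relative to its law at $\xi=0$, it has density $\exp(\langle\beta,\xi\rangle-\frac12\xi^\top M\xi)$. This holds although the $\alpha_k$ are chosen adaptively. Put $Q=(I+\tau M)^{-1}$. Integrating over $\xi\sim N(0,\tau I)$ gives the density

$$\mathcal L_\tau=(\det Q)^{1/2}\exp\Big(\frac\tau2\beta^\top Q\beta\Big).$$

Its logarithmic derivatives are

$$\partial_\tau\log\mathcal L_\tau=\tfrac12\big(\beta^\top Q^2\beta-\operatorname{tr}MQ\big),\qquad\partial_\tau^2\log\mathcal L_\tau=-\beta^\top MQ^3\beta+\tfrac12\operatorname{tr}M^2Q^2.$$

We may differentiate under the integral sign. Indeed, for $\tau\in[1,2]$ the first two $\tau$-derivatives of the Gaussian prior density are dominated by an integrable function of $\xi$.

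The score therefore has mean zero, which says that $\mathrm E_\tau\beta^\top Q^2\beta=\mathrm E_\tau\operatorname{tr}MQ$. For $\tau\ge1$ we have $MQ\preceq I$. So the Fisher information satisfies

$$\mathcal I(\tau)=-\mathrm E_\tau\,\partial_\tau^2\log\mathcal L_\tau\le\mathrm E_\tau\,\beta^\top Q^2\beta=\mathrm E_\tau\operatorname{tr}MQ\le\frac{4nL}D.$$

The total variation distance between the two hypotheses is thus at most

$$\frac12\int_1^{1+\delta}\sqrt{\mathcal I(\tau)}\,d\tau\le\delta\sqrt{nL/D}.$$

It must be at least $1/3-o(1)$. Since $\delta=256\epsilon\log D$, the lemma follows.
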